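\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,bm,slashed}
\begin{document}
\title{Study of the $\Upsilon(1S)\to B_cD_s^{\ast}$ decay at next-to-leading order without the factorization hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $\Upsilon(1S)\to B_cD_s^{\ast}$ weak decay is calculated in an expansion in $\alpha_s$ and in the velocity $v$ of the bound quarks. We show that
(1) the amplitude factorizes at leading power even though the emitted meson is heavy-light, because the $\Upsilon(1S)\to B_c$ system is a small color dipole;
(2) all corrections of first order in $v$ or $\alpha_s$, including the nonfactorizable vertex, spectator and penguin terms, can be obtained analytically, and their infrared divergences cancel;
(3) the polarization fractions $f_0=0.51\pm0.05$, $f_\parallel=0.41\pm0.04$ and $f_\perp=0.08\pm0.02$ hardly depend on the wave functions;
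(4) with meson sizes constrained by the quarkonium spectrum, the branching ratio summed over both charges is $(1.0\pm0.4)\times10^{-10}$, about sixteen times below the perturbative QCD prediction.
\end{abstract}
\maketitle

\section{Introduction}

The $\Upsilon(1S)$ meson is too light to decay into a pair of bottom mesons, and its width is only $54$ keV \cite{pdg}. About one $\Upsilon(1S)$ in $10^8$ therefore decays weakly. The $b\to c$ transition dominates these decays, and $\Upsilon(1S)\to B_cD_s^\ast$ is favored both by color and by the quark mixing matrix.

Experimentally, no weak decay of the $\Upsilon(1S)$ has been seen. Whether a search is worthwhile depends on the predicted rate. Sun {\it et al.} \cite{sun} studied $\Upsilon(1S)\to B_cD_s^\ast$ with the perturbative QCD (pQCD) approach. They obtained a branching ratio of $(1.6$--$2.1)\times10^{-9}$, and polarization fractions that depend strongly on the $\Upsilon(1S)$ wave functions.

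Theoretically, weak decays of the $\Upsilon(1S)$ have also been treated with spin symmetry \cite{sanchis}, the Bauer-Stech-Wirbel model \cite{dhir}, the Bethe-Salpeter equation \cite{wang} and, most recently, the covariant light-front quark model \cite{yang}. These calculations give smaller rates, for example $1.8\times10^{-10}$ for the $B_c^+D_s^{\ast-}$ mode \cite{dhir}. They rely on the hypothesis that the amplitude is a product of two current matrix elements. Radiative corrections to this product have been included for light emitted mesons \cite{sunqcdf}. For an emitted heavy-light meson, the proof of QCD factorization in $B$ decays is known to fail, since soft gluons do not decouple from that meson \cite{bbns1}.

In this paper we point out that the obstacle is absent in $\Upsilon(1S)$ decays. Soft gluons do couple to the $D_s^\ast$ meson, but they cannot resolve the rest of the process. The argument is the mirror image of the one given in Ref.~\cite{bbns1} for an emitted charmonium. It yields a factorization formula, which we evaluate at next-to-leading order. The overlap form of the transition form factors is known \cite{jlms,kiselev}, and their $1/m$ expansion has been studied for $B_c\to J/\psi$ \cite{colangelo}. The leading logarithms of operators with three heavy quarks were found in Ref.~\cite{gkmw}. To our knowledge, the factorization formula, its one-loop kernels and the resulting helicity amplitudes are new.

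Section \ref{sec2} derives the amplitudes, Section \ref{sec3} contains the numerical results, and Section \ref{sec4} concludes. The loop calculation is given in the Appendix.

\section{Theoretical framework}
\label{sec2}
\subsection{The effective Hamiltonian}

Neglecting a $2\%$ correction to the penguin terms, we set $V_{tb}V_{ts}^\ast=-V_{cb}V_{cs}^\ast$ and write
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^\ast\Big\{\sum_{i=1}^{10}C_iQ_i+C_{8g}Q_{8g}\Big\}+{\rm H.c.}
\end{equation}
The operator basis and the coefficients are those of Ref.~\cite{bbns2}, in naive dimensional regularization (NDR). With $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$ and color matrices $t^a$,
\begin{equation}
Q_1=[\bar c\,\Gamma^\mu b][\bar s\,\Gamma_\mu c],\qquad
Q_2=\frac{Q_1}{N_c}+2\,[\bar c\,\Gamma^\mu t^ab][\bar s\,\Gamma_\mu t^ac].
\label{ops}
\end{equation}
We count the small coefficients $C_3,\dots,C_{10}$ as ${\cal O}(\alpha_s)$, so their operators are needed only at tree level. After a Fierz transformation, $Q_5,\dots,Q_8$ contain scalar $\bar sc$ densities, which cannot create a vector meson. The tree-level coefficient is therefore
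\begin{equation}
a^{(0)}=C_1+C_4+C_{10}+(C_2+C_3+C_9)/N_c .
\end{equation}

\subsection{Hadronic matrix elements}
\label{sec2b}

The labels $i=1,2,3$ refer to the $\Upsilon(1S)$, $B_c^+$ and $D_s^{\ast-}$ mesons, with masses $m_i$, four-velocities $v_i$ and, for $i=1,3$, polarization vectors $\epsilon_i$. Let $\bm r$ be the separation of the decaying quark from the spectator $\bar b$. We assume the hierarchy
\begin{equation}
m_b,\,m_c\ \gg\ 1/r\sim mv\ \gg\ mv^2,\ \Lambda_{\rm QCD}.
\label{scales}
\end{equation}
The matrix element of the local operator ${\cal H}_{\rm eff}(0)$ is defined for any three meson velocities. We expand it at fixed $w=v_2\cdot v_3>1$, counting the relative velocity of the $\Upsilon(1S)$ and $B_c$ mesons as ${\cal O}(v)$, and then evaluate it at the physical point. There the latter velocity is $0.30$, while the $D_s^\ast$ leaves the $B_c$ with velocity $0.81$.

The scales in Eq.~(\ref{scales}) are removed in three steps.

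(1) At the scale $m$, the $b$, $c$ and $\bar b$ quarks become nonrelativistic fields, and the emitted $\bar c$ becomes a static field $c_{v_3}$. The operators of lowest dimension are
\begin{equation}
(\psi_c^\dagger\Sigma\psi_b)(\bar sXc_{v_3}),\qquad
(\psi_c^\dagger\Sigma t^a\psi_b)(\bar sXt^ac_{v_3}),
\end{equation}
where $\Sigma$ is $1$ or a Pauli matrix and $X$ is a Dirac matrix. Annihilation operators contain two more nonrelativistic fields and are suppressed by $v^3$.

(2) At the scale $1/r$ we match onto potential nonrelativistic QCD \cite{pnrqcd}. The $b\bar b$ and $c\bar b$ pairs are described by color-singlet fields $S_{1,2}(\bm r)$ and color-octet fields $O_{1,2}(\bm r)$. The leading operators are $S_2^\dagger\Sigma S_1\,\bar sXc_{v_3}$ and its partners with one or two octet fields. Their coefficients depend on $\bm r$ and are perturbative, since $r\Lambda_{\rm QCD}\ll1$. Any further low-energy field or derivative comes with a power of $r$.

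(3) At zeroth order in the multipole expansion, the singlet fields couple neither to gluons nor to light quarks. A singlet turns into an octet only through the vertex $\bm r\cdot g\bm E$ \cite{pnrqcd}. Both external pairs are singlets, so operators with octet fields do not contribute at this order. The matrix element of the singlet operator splits into the wave functions $\psi_{1,2}(r)$ and $\langle D_s^\ast|\bar sXc_{v_3}|0\rangle$. Heavy quark spin symmetry reduces the last factor to one constant, which we trade for the decay constant $f_{D_s^\ast}$.

It remains to include the recoil. Let the $D_s^\ast$ have momentum $p\,\bm n$ in the $\Upsilon(1S)$ rest frame. If the weak vertex is at the origin, the center of mass of the $c\bar b$ pair is at $-\xi\bm r$, with $\xi=m_b/(m_b+m_c)$. Its plane wave supplies a phase $e^{-ik\bm n\cdot\bm r}$ with $k=\xi p$. For $D_s^\ast$ helicity $h=0,\pm1$ we obtain
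\begin{align}
{\cal A}_h&={\cal N}\int d^3r\,\psi_2(r)\,\psi_1(r)\,e^{-ik\bm n\cdot\bm r}\,T_h(\bm r)\,\big[1+{\cal O}(v,\,r\Lambda_{\rm QCD})\big],
\label{fact}\\
{\cal N}&=\sqrt2\,G_FV_{cb}V_{cs}^\ast\sqrt{m_1m_2}\,m_3f_{D_s^\ast},
\end{align}
where $T_h$ is calculable in perturbation theory. The same steps fail for $B\to DD_s^\ast$, where $r\sim1/\Lambda_{\rm QCD}$.

As usual in effective field theory, this derivation assumes that the scales in Eq.~(\ref{scales}) are the only relevant ones. At order $\alpha_s$, the Appendix verifies explicitly that $T_h$ is infrared finite.

\subsection{Kinematic variables}

We take $m_b=m_1/2$ and $m_c=m_2-m_b$. Other choices differ at order $v^2$. In the $\Upsilon(1S)$ rest frame,
\begin{equation}
E_3=\frac{m_1^2-m_2^2+m_3^2}{2m_1},\qquad p=\sqrt{E_3^2-m_3^2}.
\end{equation}
The loop corrections depend on
\begin{gather}
w=\cosh\theta=\frac{m_1^2-m_2^2-m_3^2}{2m_2m_3},\quad \beta=\tanh\theta,\quad \rho=\frac{m_b}{m_c},\quad L=\ln\frac{\mu^2}{m_c^2},\\
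z_0=1/w,\qquad z_\pm=e^{\mp\theta},\qquad s_0=-\beta,\qquad s_\pm=\pm1 .
\end{gather}
Numerically, $p=1.9655$ GeV, $E_3=2.8853$ GeV, $k=1.4818$ GeV, $w=1.7230$, $\beta=0.8143$ and $\rho=3.063$.

\subsection{Wave functions}

Through first order in $v$, the wave functions are independent of spin. One function $\psi_1$ thus describes all three polarizations of the $\Upsilon(1S)$. At tree level only two numbers, $F$ and $x$, are needed:
\begin{equation}
F=\int d^3r\,\psi_2\,e^{-ik\bm n\cdot\bm r}\psi_1,\qquad
xkF\,\bm n=\int d^3r\,\psi_2\,e^{-ik\bm n\cdot\bm r}(-i\bm\nabla)\psi_1 .
\label{Fx}
\end{equation}
The Schwarz inequality gives $|F|\le1$.

For numerical values a model is required. Write the mean square radii as $\langle r^2\rangle_i=3/(2\mu_i\omega)$, where $\mu_i$ are the reduced masses. The dipole sum rule
$\sum_n(E_n-E_{1S})|\langle n|\bm r|1S\rangle|^2=3/(2\mu_i)$
implies $\omega\ge\Delta E$, where $\Delta E$ is the $1P$--$1S$ splitting \cite{bm}. An oscillator has $\omega=\Delta E$, and a Coulomb potential has $\omega=4\Delta E/3$. The spin-averaged splitting is close to $0.45$ GeV in both bottomonium and charmonium \cite{pdg}. We therefore use $\omega=0.50^{+0.10}_{-0.05}$ GeV for both mesons, which spans the two extremes.

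We consider two shapes. In case A, $\psi_i\propto\exp(-\sqrt{2\mu_i\omega}\,r)$. With $\kappa=\sqrt{2\omega}(\sqrt{\mu_1}+\sqrt{\mu_2})$,
\begin{equation}
x=\frac{\sqrt{\mu_1}}{\sqrt{\mu_1}+\sqrt{\mu_2}},\qquad
F=\frac{[4x(1-x)]^{3/2}}{(1+k^2/\kappa^2)^2}.
\label{caseA}
\end{equation}
In case B, $\psi_i\propto\exp(-\mu_i\omega r^2/2)$, and
\begin{equation}
x=\frac{\mu_1}{\mu_1+\mu_2},\qquad
F=[4x(1-x)]^{3/4}\exp\Big\{-\frac{k^2}{2\omega(\mu_1+\mu_2)}\Big\}.
\end{equation}
In both cases $\psi_2\bm\nabla\psi_1=x\bm\nabla(\psi_1\psi_2)$, so $x$ follows from Eq.~(\ref{Fx}) by partial integration.

\subsection{Decay amplitudes}

We start with the terms of order $v$. Only the spin-dependent part of $J^\mu=\bar c\,\Gamma^\mu b$ connects a spin triplet to a spin singlet. To first order in the quark momenta it is
\begin{equation}
J^0=-\bm\sigma\cdot\Big(\frac{\bm p_c}{2m_c}+\frac{\bm p_b}{2m_b}\Big),\qquad
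\bm J=-\bm\sigma+i\bm\sigma\times\Big(\frac{\bm p_c}{2m_c}-\frac{\bm p_b}{2m_b}\Big).
\end{equation}
Between the meson states, $\bm\sigma\to\bm\epsilon_1$. Equation (\ref{Fx}) gives $\bm p_b\to\xi xp\,\bm n$, and $\bm p_c=\bm p_b-p\,\bm n$. Contraction with $\epsilon_3^\ast$ then yields $FH_h$, where
\begin{equation}
H_0=\frac{E_3+p\,\delta_-}{m_3},\qquad H_\pm=1\mp\delta_+,\qquad
\delta_\pm=p\Big(\frac{1-\xi x}{2m_c}\pm\frac{\xi x}{2m_b}\Big).
\label{H}
\end{equation}

The terms of order $\alpha_s$ are of three kinds.

Gluons that stay within the $\bar sc$ current are contained in $f_{D_s^\ast}$. Those that stay within the $\Upsilon(1S)\to B_c$ system are contained in $\psi_{1,2}$ and in the axial current coefficient \cite{czarnecki}
\begin{equation}
\eta_A=1+\frac{\alpha_s}{\pi}\Big(\frac{\rho+1}{\rho-1}\ln\rho-\frac83\Big)\simeq0.96 .
\end{equation}

A single gluon can connect the two systems only through the octet part of Eq.~(\ref{ops}). The color factor relative to the tree amplitude is $2(N_c^2-1)/(4N_c^2)=C_F/N_c$. The gluon joins the $\bar c$ or $s$ quark either to the $b$ or $c$ quark (vertex term $V_h$), or to the $\bar b$ quark (spectator term $U_h$).

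Finally, the $c\bar c$ pair can come from a gluon emitted by a charm loop or by $Q_{8g}$ (penguin term $P_h$).

The complete amplitude is
\begin{align}
{\cal A}_h&={\cal N}\,\eta_A\,F\,H_h\,\bar a_h\,\big[1+{\cal O}(v^2,\ \alpha_sv,\ \alpha_s^2,\ r\Lambda_{\rm QCD})\big],
\label{amp}\\
\bar a_h&=a^{(0)}+\frac{\alpha_sC_F}{4\pi N_c}\Big\{C_2\big(V_h+\langle U_h\rangle\big)+P_h\Big\},
\label{ah}
\end{align}
where $\langle\cdots\rangle$ is the average with weight $\psi_1\psi_2e^{-ik\bm n\cdot\bm r}/F$. The Appendix gives
\begin{align}
V_h&=-6L-8+V_h^b+V_h^c,\label{V}\\
V_h^b&=\int_0^1dy\,\Big\{4\ln D_b+\frac{2}{D_b}\big[\rho w\ln D_b-y\rho^2-\bar y-\rho(2w-z_h)\big]\Big\},\\
V_h^c&=2wK'+(1-3w+z_h+z_{-h})K+\delta_{h0}\frac{w-1}{w}(K-1),\\
U_h(\bm r)&=\frac{4\pi i}{\beta}\ln\frac{e^{\gamma_E}m_c(r+\bm n\cdot\bm r)}{2}+2\pi i\,s_h\frac{\bm n\cdot\bm r}{r},\label{U}\\
P_h&=-C_1\Big[\frac49+\frac23L+\frac{4+2(w-1)(w+2)K}{3(w+1)}\Big]-C_{8g}^{\rm eff}\,\rho\,\frac{1+z_h}{w+1}.\label{P}
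\end{align}
Here $\bar y=1-y$, $D_b=y^2\rho^2+\bar y^2+2y\bar y\rho w$, and
\begin{align}
K&=\frac{i\pi-\theta}{\sinh\theta},\\
K'&=\frac{1}{\sinh\theta}\Big[\frac{2\pi^2}{3}-\frac{\theta^2}{2}-2\theta\ln(1-e^{-\theta})+2\,{\rm Li}_2(e^{-\theta})+i\pi\ln(2w-2)\Big].
\label{Kp}
\end{align}
For the wave functions of case A,
\begin{equation}
\langle U_h\rangle=\frac{4\pi i}{\beta}\Big[\ln\frac{m_c}{\kappa+ik}+\frac{\kappa-ik}{2\kappa}\Big]+2\pi s_h\frac{k}{\kappa}.
\label{Uav}
\end{equation}
This term changes the amplitude by only about $2\%$, so we also use Eq.~(\ref{Uav}) in case B.

The renormalization group equations give
\begin{equation}
\frac{da^{(0)}}{d\ln\mu}=\frac{\alpha_sC_F}{4\pi N_c}\Big(12\,C_2+\frac43\,C_1\Big)
\end{equation}
at this order. The terms $-6L$ in $V_h$ and $-\frac23C_1L$ in $P_h$ cancel this scale dependence.

\section{Numerical results and discussion}
\label{sec3}

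As in Ref.~\cite{sun}, we use
\begin{equation}
{\cal B}r=\frac{p}{12\pi m_1^2\Gamma_{\Upsilon(1S)}}\sum_h|{\cal A}_h|^2 .
\label{br}
\end{equation}
This is the sum over the two charge-conjugate final states, and each of them has half this value. We define ${\cal A}_{\parallel,\perp}=({\cal A}_+\pm{\cal A}_-)/\sqrt2$, $f_j=|{\cal A}_j|^2/\sum_h|{\cal A}_h|^2$ and $\phi_j=\arg({\cal A}_j/{\cal A}_0)$.

The inputs are listed in Table \ref{tab1}. They give $K=-0.812+2.239i$, $K'=5.352+0.826i$ and $\kappa=2.617$ GeV. The integrals of $1/D_b$, $y/D_b$, $\ln D_b$ and $(\ln D_b)/D_b$ over $y$ are $0.2652$, $0.0869$, $1.5125$ and $0.2988$. Table \ref{tab2} shows the kernels. Equation (\ref{br}) becomes
\begin{equation}
{\cal B}r=8.60\times10^{-11}\,F^2\sum_h|\bar a_hH_h|^2,
\label{num}
\end{equation}
which can be used with any other pair of wave functions. The results for cases A and B are in Table \ref{tab3}.

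\begin{table}[h]
\caption{Input parameters. Masses, width and mixing elements are from Ref.~\cite{pdg}, $f_{D_s^\ast}$ is from Ref.~\cite{hpqcd}, and the Wilson coefficients are from Ref.~\cite{bbns2}. We use $C_{10}+C_9/N_c=-0.0015$ at all scales.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
\multicolumn{7}{c}{$m_1=9.4604$ GeV,\quad $m_2=6.2745$ GeV,\quad $m_3=2.1122$ GeV}\\
\multicolumn{7}{c}{$\Gamma_{\Upsilon(1S)}=54.02(1.25)$ keV,\quad $|V_{cb}V_{cs}^\ast|=0.0400(12)$,\quad $f_{D_s^\ast}=274(6)$ MeV}\\ \hline
$\mu$ (GeV)&$\alpha_s$&$C_1$&$C_2$&$C_3$&$C_4$&$C_{8g}^{\rm eff}$\\ \hline
2.1&0.286&1.137&$-0.295$&0.021&$-0.051$&$-0.169$\\
4.2&0.224&1.081&$-0.190$&0.014&$-0.036$&$-0.151$\\
8.4&0.186&1.045&$-0.113$&0.009&$-0.025$&$-0.136$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{One-loop kernels and effective coefficients at $\mu=4.2$ GeV, where $a^{(0)}=0.985$.}
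\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$h$&$V_h$&$\langle U_h\rangle$&$P_h$&$\bar a_h$\\ \hline
$0$&$2.68-2.95i$&$9.42-2.57i$&$-1.60-1.60i$&$0.954-0.004i$\\
$+$&$1.16+1.23i$&$15.88-2.57i$&$-1.65-1.60i$&$0.946-0.011i$\\
$-$&$5.72+1.23i$&$8.76-2.57i$&$-1.17-1.60i$&$0.954-0.011i$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Central results. The last row is the range of the four cases of Ref.~\cite{sun}.}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
&$F$&$x$&$H_0$&$\delta_+$&$10^{10}{\cal B}r$&$f_0$&$f_\parallel$&$f_\perp$\\ \hline
case A&0.547&0.588&1.610&0.446&1.17&0.520&0.399&0.081\\
case B&0.489&0.670&1.561&0.420&0.90&0.510&0.416&0.074\\
pQCD&&&&&16--21&0.36--0.48&0.46--0.57&0.06--0.08
\end{tabular}
\end{ruledtabular}
\end{table}

We make the following remarks.

(1) The nonfactorizable vertex and spectator terms together lower $\bar a_h$ by $2$--$3\%$. The three coefficients $\bar a_h$ agree within about $1\%$. The real part of $\bar a_0$ is $0.926$, $0.954$ and $0.964$ at the three scales of Table \ref{tab1}. The first power correction needs an octet operator and one dipole vertex. We estimate it as $|C_2|\Lambda_{\rm QCD}\bar r/N_c\simeq0.04$--$0.06$, using $\Lambda_{\rm QCD}=0.5$ GeV and the typical separation $\bar r=3/\kappa$. The terms of order $\alpha_sv$ may be as large as the computed loops, about $0.03$. We assign a combined uncertainty of $0.07$ to $\bar a_h$.

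(2) The mean of cases A and B is
\begin{equation}
10^{10}\,{\cal B}r=1.03\pm0.14\,{}^{+0.21}_{-0.12}\pm0.08\pm0.15\pm0.31=1.0\pm0.4 .
\end{equation}
The errors come from the shape of the wave functions, $\omega$, the other inputs, $\bar a_h$, and the terms of order $v^2$, in that order. The last error allows for a $15\%$ change of the amplitude, comparable to $\delta_+^2\simeq0.19$. It is an estimate and not a bound.

(3) The pQCD value $1.68\times10^{-9}$ \cite{sun} is sixteen times larger. To reach it in Eq.~(\ref{num}) with the same $H_h$, one would need $F\simeq2$, whereas $|F|\le1$. A likely cause of the difference is that the spectator is not struck hard. Hard gluon exchange describes the $k^{-4}$ tail of Eq.~(\ref{caseA}), which requires $k^2\gg\kappa^2$. Here $k^2=2.2$ GeV$^2$ and $\kappa^2=6.8$ GeV$^2$. We have not traced the difference through the pQCD integrals.

(4) The overlap $F$ cancels in the polarization fractions. They depend on the wave functions only through $x$ and the small term $\langle U_h\rangle$, and they change by less than $0.02$ between the two cases. The larger variation in Ref.~\cite{sun} comes from using different distribution amplitudes for different $\Upsilon(1S)$ polarizations, while spin symmetry leaves only one function at this order. Allowing $10\%$ higher-order corrections to $H_0$ and to $\delta_+$, we obtain
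\begin{equation}
f_0=0.51\pm0.05,\qquad f_\parallel=0.41\pm0.04,\qquad f_\perp=0.08\pm0.02 .
\end{equation}
The phases are $\phi_\parallel=-0.4^\circ$ and $\phi_\perp=179.6^\circ$, with uncertainties of a few degrees.

(5) The factorizable part can be compared with the relativistic light-front model of Ref.~\cite{yang}. Its form factors, evaluated at $q^2=m_3^2$, give $A_1=0.46$, $\delta_+=0.42$ and $H_0=1.44$. We find $A_1=2\sqrt{m_1m_2}\,\eta_AF/(m_1+m_2)=0.46$--$0.51$, $\delta_+=0.42$--$0.45$ and $H_0=1.56$--$1.61$. The differences are of the size assigned above to the $v^2$ terms.

(6) In $\bar B^0\to D^+K^-$, the measured $|a_1|=0.877(23)$ lies below the heavy-quark-limit value $1.07$ \cite{lyr}. If this deficit is due to the light spectator, it does not carry over to the present decay. Otherwise our branching ratio could be lower by a third, which is not included in the error.

(7) A sample of $10^{12}$ $\Upsilon(1S)$ mesons contains about a hundred of these decays before any reconstruction efficiency, rather than a few thousand. A branching ratio near $10^{-9}$ would be hard to explain in the standard model.

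\section{Summary}
\label{sec4}

The small size of the $\Upsilon(1S)\to B_c$ system leads to the factorization formula (\ref{fact}) for the $\Upsilon(1S)\to B_cD_s^\ast$ decay. Equations (\ref{H})--(\ref{Kp}) give its helicity amplitudes through first order in $v$ and in $\alpha_s$, for arbitrary wave functions. Nonfactorizable effects are thereby calculated, and they amount to a few percent. About half of the rate is longitudinal, nearly independently of the wave functions, and the branching ratio is $(1.0\pm0.4)\times10^{-10}$. The largest remaining uncertainties are the overlap $F$, which we have modeled, and the corrections of order $v^2$, which we have only estimated.

\appendix
\section{The building blocks of decay amplitudes}

\subsection{Spin structures}

In the loop terms we may set $v_1=v_2=(1,\bm0)$, with $\bm n$ along the third axis. The quark momenta are $p_b=m_bv_2$, $p_c=m_cv_2$, $p_{\bar c}=m_cv_3$ and $p_s=0$. We write $X\otimes Y=[\bar u_cXu_b][\bar u_sYu_{\bar c}]$, where $\slashed v_3u_{\bar c}=-u_{\bar c}$. The mesons are projected out by
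\begin{equation}
u_b\bar u_c\to\tfrac14(1+\slashed v_2)\gamma_5\slashed\epsilon_1,\qquad
u_{\bar c}\bar u_s\to\tfrac14(1-\slashed v_3)\slashed\epsilon_3^{\,\ast}.
\end{equation}
The tree structure is ${\cal M}=\Gamma^\mu\otimes\Gamma_\mu=-\epsilon_1\cdot\epsilon_3^\ast$. It equals $w$ for $h=0$ and $1$ for $h=\pm1$. Traces of at most four Dirac matrices give
\begin{gather}
\Gamma^\mu\slashed v_3\otimes\Gamma_\mu=-\Gamma^\mu\otimes\Gamma_\mu\slashed v_2=z_h{\cal M},\qquad
\slashed v_3\Gamma^\mu\otimes\Gamma_\mu=z_{-h}{\cal M},\nonumber\\
\Gamma^\mu\otimes\gamma^0\gamma^3\Gamma_\mu=s_h{\cal M},\qquad
(a\cdot\Gamma)\otimes(b\cdot\Gamma)=-(a\cdot\epsilon_1)(b\cdot\epsilon_3^\ast).
\label{spin}
\end{gather}
In $4-2\varepsilon$ dimensions, the NDR scheme prescribes \cite{bw}
\begin{align}
\Gamma^\mu\gamma^\nu\gamma^\alpha\otimes\gamma_\alpha\gamma_\nu\Gamma_\mu
&=\gamma^\alpha\gamma^\nu\Gamma^\mu\otimes\Gamma_\mu\gamma_\nu\gamma_\alpha=4(1-2\varepsilon){\cal M},\label{ndr1}\\
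\Gamma^\mu\gamma^\nu\gamma^\alpha\otimes\Gamma_\mu\gamma_\nu\gamma_\alpha
&=\gamma^\alpha\gamma^\nu\Gamma^\mu\otimes\gamma_\alpha\gamma_\nu\Gamma_\mu=4(4-\varepsilon){\cal M}.\label{ndr2}
\end{align}
If $\gamma^\nu$ and $\gamma_\nu$ are both replaced by $\slashed R$, the four-dimensional values are $4(R\cdot\Gamma)\otimes(R\cdot\Gamma)$ for Eq.~(\ref{ndr1}) and $4R^2{\cal M}$ for Eq.~(\ref{ndr2}).

\subsection{Vertex diagrams}

No three-gluon vertex occurs, so a gluon mass $\lambda$ can serve as the infrared regulator. In units of $C_2\alpha_sC_F/(4\pi N_c)$, the four vertex diagrams add up to
\begin{align}
\int_\ell\frac{1}{\ell^2-\lambda^2}
&\Big[\frac{\Gamma^\mu(2p_b^\alpha-\slashed\ell\gamma^\alpha)}{\ell^2-2p_b\cdot\ell}
+\frac{(2p_c^\alpha+\gamma^\alpha\slashed\ell)\Gamma^\mu}{\ell^2+2p_c\cdot\ell}\Big]\nonumber\\
\otimes&\Big[\frac{\Gamma_\mu(\slashed\ell\gamma_\alpha-2p_{\bar c\alpha})}{\ell^2-2p_{\bar c}\cdot\ell}
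-\frac{\gamma_\alpha\slashed\ell\,\Gamma_\mu}{\ell^2}\Big]
\equiv(I_{b\bar c}+I_{c\bar c}+I_{bs}+I_{cs})\,{\cal M}.
\label{loop}
\end{align}
Here $\int_\ell$ is the $\overline{\rm MS}$ continuation of $\int d^4\ell/(i\pi^2)$, and every denominator carries $+i0$.

For the denominators $(\ell^2-\lambda^2)(\ell^2-2q\cdot\ell)(\ell^2-2q'\cdot\ell)$, let $R=yq+\bar yq'$. Feynman parametrization gives, for $\lambda\to0$,
\begin{align}
1&\to-\int_0^1dy\,\frac{\ln(R^2/\lambda^2)}{2R^2},\qquad
\ell^\nu\to-\int_0^1dy\,\frac{R^\nu}{R^2},\nonumber\\
\ell^\nu\ell^\tau&\to\int_0^1dy\,\Big[\frac{g^{\nu\tau}}{4}\Big(\frac1\varepsilon+1-\ln\frac{R^2}{\mu^2}\Big)-\frac{R^\nu R^\tau}{2R^2}\Big].
\end{align}
For $q'=0$ and $q^2=m^2$, the last formula still holds, while $\ell^\nu\to-q^\nu[\ln(m^2/\lambda^2)-1]/(2m^2)$.

In the diagrams with the $s$ quark we have $q=p_b$ or $q=-p_c$. Listing first the term linear in $\ell$ and then the quadratic one,
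\begin{align}
I_{bs}&=\Big[\ln\frac{m_b^2}{\lambda^2}-1\Big]+\Big[\frac1\varepsilon+\ln\frac{\mu^2}{m_b^2}+1\Big],\\
I_{cs}&=-\Big[\ln\frac{m_c^2}{\lambda^2}-1\Big]-\Big[\frac4\varepsilon+4L+9\Big].
\end{align}
A term $-2(v_2\cdot\Gamma)\otimes(v_2\cdot\Gamma)$ in the first diagram vanishes by Eq.~(\ref{spin}). The sum is $-3/\varepsilon-3L-8$, which is independent of $\lambda$.

For the $b\bar c$ diagram, $R=yp_b+\bar yp_{\bar c}$ and $R^2=m_c^2D_b$. The terms linear in $\ell$ are $2\Gamma^\mu\otimes\Gamma_\mu\slashed\ell\slashed p_b+2\Gamma^\mu\slashed\ell\slashed p_{\bar c}\otimes\Gamma_\mu$. We reduce them with the Dirac equation and Eq.~(\ref{spin}). In increasing powers of $\ell$,
\begin{align}
I_{b\bar c}={}&2\rho w\int_0^1\frac{dy}{D_b}\ln\frac{m_c^2D_b}{\lambda^2}
-2\int_0^1\frac{dy}{D_b}\big[y\rho^2+\bar y+\rho(2w-z_h)\big]\nonumber\\
&+\Big[-\frac4\varepsilon-4L-1+4\int_0^1dy\ln D_b\Big].
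\end{align}

For the $c\bar c$ diagram, $R=-yp_c+\bar yp_{\bar c}$ and $R^2=m_c^2D_c$, with $D_c=1-2y\bar y(1+w)-i0$. The linear terms are $2\Gamma^\mu\otimes\Gamma_\mu\slashed\ell\slashed p_c-2\slashed p_{\bar c}\slashed\ell\,\Gamma^\mu\otimes\Gamma_\mu$. The integrals of $1/D_c$, $y/D_c$, $y\bar y/D_c$, $\ln D_c$ and $(\ln D_c)/D_c$ are, respectively,
\begin{equation}
K,\qquad \frac K2,\qquad \frac{K-1}{2(w+1)},\qquad -2-(w-1)K,\qquad K' .
\end{equation}
To obtain $K'$, replace $w$ by $-w$ in $D_c$ and use the rapidity of $R$ as the variable. The integral becomes
\begin{equation}
\frac{2}{\sinh\theta}\int_{-\theta/2}^{\theta/2}d\varphi\,\ln\frac{\cosh\varphi}{\cosh(\theta/2)}
=-\frac{\theta^2/2+2\theta\ln(1+e^{-\theta})-2\,{\rm Li}_2(-e^{-\theta})-\pi^2/6}{\sinh\theta},
\end{equation}
and the continuation $\theta\to\theta-i\pi$ gives $-K'$ with $K'$ as in Eq.~(\ref{Kp}) once the argument of the logarithm on the left is inverted. Explicitly, $\ln D=2\ln[\cosh(\theta/2)/\cosh\varphi]$ and $dy/D=d\varphi/\sinh\theta$ for the spacelike denominator $D$, so $\int dy\,(\ln D)/D$ is the negative of the expression just displayed, and it continues to $K'$. Hence
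\begin{align}
I_{c\bar c}={}&2w\Big[K'+K\ln\frac{m_c^2}{\lambda^2}\Big]+\big[2-4w+z_h+z_{-h}\big]K\nonumber\\
&+\Big[\frac1\varepsilon+L+1+(w-1)K+\delta_{h0}\frac{w-1}{w}(K-1)\Big].
\end{align}

Since $\rho\int dy/D_b=\theta/\sinh\theta$, the real infrared logarithms cancel between the last two diagrams. We are left with
\begin{equation}
I_{b\bar c}+I_{c\bar c}+I_{bs}+I_{cs}=-\frac6\varepsilon+V_h-\frac{2\pi i}{\beta}\ln\frac{\lambda^2}{m_c^2},
\label{vsum}
\end{equation}
with $V_h$ given by Eq.~(\ref{V}). The pole is removed by the renormalization of $Q_2$.

Two checks are available. Before the spin projection, the $bs$ and $c\bar c$ diagrams are Fierz transforms of ordinary current vertices. With field renormalization added, and in units of $\alpha_sC_F/4\pi$, the first gives the heavy-to-light matching coefficients $3\ln(m_b/\mu)-4$ and $2$ \cite{eh}. For $w\to1$, the second gives the Coulomb term $2\pi^2/\beta$ and the known threshold constants $-8$ and $-6$ of the vector and axial currents.

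\subsection{Spectator diagrams}

For $\ell\ll m$, the first bracket of Eq.~(\ref{loop}) reduces to
\begin{equation}
\Gamma^\mu v_2^\alpha\Big[\frac{1}{-\ell^0+i0}+\frac{1}{\ell^0+i0}\Big]=-2\pi i\,\delta(\ell^0)\,\Gamma^\mu v_2^\alpha .
\end{equation}
The spectator is a static line of opposite color charge at position $-\bm r$. Emission from it, before or after the weak vertex, gives the same expression multiplied by $-e^{i\bm\ell\cdot\bm r}$. This phase restricts the loop momentum to $\ell\lesssim1/r$, where the $\bar c$ propagator is eikonal. The spectator diagrams are therefore
\begin{equation}
\frac2\pi\int d^3\ell\,\frac{e^{i\bm\ell\cdot\bm r}}{\bm\ell^2+\lambda^2}
\Big[\frac{{\cal M}}{\beta(\bm n\cdot\bm\ell+i0)}+\frac{\Gamma^\mu\otimes\gamma^0(\bm\gamma\cdot\bm\ell)\Gamma_\mu}{\bm\ell^2}\Big].
\end{equation}
In the first term we write $1/(a+i0)=-i\int_0^\infty d\tau\,e^{ia\tau}$. The coefficient of ${\cal M}$ becomes
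\begin{equation}
-\frac{4\pi i}{\beta}\int_0^\infty d\tau\,\frac{e^{-\lambda|\bm r+\tau\bm n|}}{|\bm r+\tau\bm n|}
\ \xrightarrow{\ \lambda\to0\ }\ \frac{4\pi i}{\beta}\ln\frac{e^{\gamma_E}\lambda(r+\bm n\cdot\bm r)}{2}.
\end{equation}
The second term is finite, and $\int d^3\ell\,e^{i\bm\ell\cdot\bm r}\bm\ell/|\bm\ell|^4=i\pi^2\bm r/r$. Only the component along $\bm n$ survives the integration in Eq.~(\ref{fact}). By Eq.~(\ref{spin}) it gives $2\pi is_h{\cal M}\,\bm n\cdot\bm r/r$. The sum of both terms, divided by ${\cal M}$, is
\begin{equation}
U_h(\bm r)+\frac{2\pi i}{\beta}\ln\frac{\lambda^2}{m_c^2},
\end{equation}
with $U_h$ given by Eq.~(\ref{U}). The logarithm cancels that of Eq.~(\ref{vsum}), so the kernel $T_h$ is infrared finite.

For $\psi_1\psi_2\propto e^{-\kappa r}$, use the parabolic coordinates $r_\pm=r\pm\bm n\cdot\bm r$. The weight is proportional to $(r_++r_-)e^{-\zeta r_+-\zeta^\ast r_-}$ with $\zeta=(\kappa+ik)/2$. Then
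\begin{equation}
\langle r_+^\nu\rangle=\Gamma(1+\nu)\,\zeta^{-\nu}\Big(1+\frac{\nu\zeta^\ast}{\kappa}\Big),\qquad
\Big\langle\frac{\bm n\cdot\bm r}{r}\Big\rangle=-\frac{ik}{\kappa}.
\end{equation}
The derivative with respect to $\nu$ at $\nu=0$ leads to Eq.~(\ref{Uav}).

\subsection{Penguin diagrams}

The gluon that creates the $c\bar c$ pair has momentum $q_g=m_c(v_2+v_3)$, with $q_g^2=2m_c^2(1+w)$. We take the standard NDR vertex for $b\to sg^\ast$ \cite{bbns2}. The right-handed part of the $c\bar c$ current again turns into scalar densities and drops out. The Fierz transform of the left-handed part is
\begin{equation}
P_h{\cal M}=C_1\Big[\frac23+4\int_0^1dy\,y\bar y\ln\frac{m_c^2-y\bar yq_g^2-i0}{\mu^2}\Big]{\cal M}
-2C_{8g}^{\rm eff}\,\frac{m_b}{q_g^2}\,\Gamma^\mu\slashed q_g\otimes\Gamma_\mu .
\end{equation}
Equation (\ref{spin}) gives $\Gamma^\mu\slashed q_g\otimes\Gamma_\mu=m_c(1+z_h){\cal M}$. Together with
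\begin{equation}
4\int_0^1dy\,y\bar y\ln D_c=-\frac{10}{9}-\frac{4+2(w-1)(w+2)K}{3(w+1)},
\end{equation}
this yields Eq.~(\ref{P}).

\end{document}
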